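# Decompounding under hidden regime switching: identifiability at every sampling step

Claude

*Autonomous unpublished manuscript*

A Lévy process whose characteristics are switched by a hidden finite Markov chain is observed at equidistant times. We prove that these observations determine the law of the process in continuous time, for every sampling step and with no assumption on the chain or the regimes. In particular, a Markov-modulated Poisson process is determined by its counts in bins of any fixed width. The result fails if the process may jump together with the chain: we construct different stationary Markovian arrival processes whose counts have the same law. Under non-degeneracy conditions, we also estimate the generator at the parametric rate and the jump densities at the rate of ordinary density estimation.

*Keywords:* aliasing; decompounding; identifiability; Markov-modulated Poisson process; matrix logarithm; regime switching

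## 1. Introduction

Let $J=(J_t)_{t\ge0}$ be a Markov chain on $\{1,\dots,m\}$ with generator $Q$ and initial distribution $\mu$, written as a row vector. Let $L^1,\dots,L^m$ be Lévy processes in $\mathbb R^d$ with $\mathrm E[e^{i\langle u,L^j_t\rangle}]=e^{t\psi_j(u)}$, and let all these processes be independent. The *regime-switching Lévy process* with parameter $\theta=(\mu,Q,\psi_1,\dots,\psi_m)$ is

$$X_t=\sum_{j=1}^m\int_0^t 1_{\{J_{s-}=j\}}\,dL^j_s .$$

Only the increments $Y_k=X_k-X_{k-1}$ are observed. The unit step is no restriction, since a step $\Delta$ amounts to multiplying $Q$ and the $\psi_j$ by $\Delta$. We ask whether these data determine the law of $X$ in continuous time, and how well $\theta$ can be estimated from them.

Poisson regimes give the Markov-modulated Poisson process of queueing theory (Fischer and Meier-Hellstern [9]), for which the $Y_k$ are bin counts. Linear regimes give the velocity-jump models of particle tracking. General regimes are used for asset prices (Chevallier and Goutte [7]).

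For $m=1$ identifiability is classical. Estimation of the jump law of a compound Poisson process, known as decompounding, was studied by Buchmann and Grübel [4] and by van Es, Gugushvili and Spreij [8]. General Lévy processes were treated by Neumann and Reiß [14].

For $m>1$ there is a new obstacle, because a matrix has many logarithms. Even a directly observed Markov chain is not determined by its values at integer times (Speakman [20], Bladt and Sørensen [3]). For instance, the two chains that run around a triangle in opposite directions at rate $2\pi/\sqrt3$ have the same matrix $e^Q$. This phenomenon is called *aliasing* (Phillips [16]).

The identifiability results closest to our problem use a continuous record. Rydén [17] treats Markov-modulated Poisson processes with observed event times, and Ceccarelli *et al.* [5] treat velocity-jump processes with observed paths. Cheng [6] studies inference for switching jump diffusions when the step tends to zero. At a fixed step, such models are fitted by EM algorithms; see [7] and Okamura *et al.* [15]. Nonparametric results for discrete-time hidden Markov models, such as Gassiat *et al.* [11], do not apply, because $Y_k$ depends on the whole path of $J$ during the step. In any case they concern the one-step transition matrix and not its logarithm. The same difficulty arises in the identification of bilinear systems, where Sontag *et al.* [19] overcome it generically by using pulses of varying width. We know of no earlier result that decides the question at a fixed step for general $m$, even for Poisson regimes.

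We now describe the information in the data. Put

$$\Psi(u)=\operatorname{diag}(\psi_1(u),\dots,\psi_m(u)),\qquad A(u)=Q+\Psi(u),\qquad \Phi(u)=e^{A(u)} .$$

A *word* is a finite, possibly empty, sequence $w=(u_1,\dots,u_r)$ of frequencies, and we write $\Phi(w)=\Phi(u_1)\cdots\Phi(u_r)$. Let $\mathbf 1$ be the column of ones. By the Markov property (see Asmussen [1], Section XI.2),

$$\phi(w):=\mathrm E\Big[\exp\Big(i\sum_{l=1}^r\langle u_l,Y_l\rangle\Big)\Big]=\mu\,\Phi(w)\mathbf 1. \tag{1.1}$$

The data thus determine a linear functional on the algebra generated by the matrices $\Phi(u)$. Our main step is to prove that this algebra always contains $e^{tQ}\Psi(u)e^{-tQ}$ for every real $t$. These matrices describe the process between the sampling times.

Section 2 states the identifiability theorem and the counterexample that marks its limits. The estimators and their rates are the subject of Section 3. Section 4 contains the proofs.

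## 2. Identifiability of the model

We view $(\psi_{J_t})_{t\ge0}$ as a process with values in the set of characteristic exponents. Primes refer to a second model.

**Theorem 2.1.** *Let $X$ and $X'$ be regime-switching Lévy processes with $m$ and $m'$ states. Suppose that their first $m+m'-1$ increments have the same joint law. Then $(\psi_{J_t})_{t\ge0}$ and $(\psi'_{J'_t})_{t\ge0}$ have the same law, and hence so do $X$ and $X'$.*

The chains need not be irreducible or stationary, different states may share an exponent, and no moments are required.

**Corollary 2.1.** *Suppose in addition that, in each model, the exponents are pairwise distinct and every state is visited with positive probability. Then $m=m'$, and $\theta=\theta'$ up to a permutation of the states.*

For example, the two chains on the triangle are indistinguishable when observed exactly at integer times. They become distinguishable when they modulate a Poisson process with three distinct rates and only the bin counts are kept.

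The theorem rests on the following statement about matrices. All our algebras are complex and contain the identity.

**Proposition 2.1.** *Let $Q$ be any complex square matrix. Let $\Psi$ be a continuous map from $\mathbb R^d$ to the complex diagonal matrices, with $\Psi(0)=0$. Let $\mathcal B$ be the algebra generated by the matrices $e^{Q+\Psi(u)}$, $u\in\mathbb R^d$. Then*

$$e^{tQ}\Psi(u)e^{-tQ}\in\mathcal B\qquad\text{for all }t\in\mathbb R,\ u\in\mathbb R^d .$$

The proof shows that certain algebraic sets are bounded and therefore finite. This type of argument is familiar from Friedland's theorem [10] that only finitely many diagonal perturbations of a matrix have a prescribed spectrum.

It is natural to ask whether Theorem 2.1 extends to all finite-state Markov additive processes, in which $X$ may also jump when $J$ does. The simplest of these are the *Markovian arrival processes*. Here $Q=D_0+D_1$, where $D_1$ and the off-diagonal part of $D_0$ are non-negative, and $X_t$ counts the transitions, including self-transitions, governed by $D_1$. Formula (1.1) then holds with $A(u)=Q+(e^{iu}-1)D_1$. A diagonal $D_1$ gives a Markov-modulated Poisson process.

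**Theorem 2.2.** *(i) Suppose that two Markovian arrival processes have matrices $D_1$ and $D_1'$ that are diagonalizable over $\mathbb C$. If their sequences of counts $(Y_k)$ have the same law, then the processes have the same law.*

*(ii) For every $K$ there exist $K$ stationary, irreducible, four-state Markovian arrival processes with pairwise different laws whose sequences of counts all have the same law.*

So aliasing does occur for Markov additive processes, and diagonalizability cannot be dropped in (i).

## 3. Construction and asymptotic properties of the estimators

In this section $d=1$ and the sample is $Y_1,\dots,Y_n$. The number of states is unknown.

**Condition S.** *The generator $Q$ is irreducible and $\mu Q=0$. The exponents are pairwise distinct and each $L^j_1$ has a finite variance.*

Call a matrix *resonant* if two of its eigenvalues differ by a non-zero integer multiple of $2\pi i$. The derivative of the exponential map at $A$ is

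$$D\exp_A(\Gamma)=\Big(\int_0^1e^{tA}\Gamma e^{-tA}\,dt\Big)e^A. \tag{3.1}$$

The map in brackets has eigenvalues $\int_0^1e^{t(a-b)}dt$, where $a,b$ are eigenvalues of $A$. Hence $D\exp_A$ is invertible exactly when $A$ is not resonant.

**Condition R.** *For $i\ne j$, the function $\psi_i-\psi_j$ is not constant on the set of those $u$ for which $A(u)$ is not resonant.*

Two further conditions are used only for the jump densities.

**Condition F.** *Each $L^j$ is a compound Poisson process with Lévy density $\nu_j$ and intensity $\lambda_j=\int\nu_j$. For some $\beta>0$, the transforms $F_j(u)=\int e^{iux}\nu_j(x)\,dx$ satisfy $\int|u|^{2\beta}|F_j(u)|^2du<\infty$.*

**Condition I.** *For every $u$, the map $D\exp_{A(u)}$ is injective on diagonal matrices.*

The next lemma shows that Conditions R and I are often automatic.

**Lemma 3.1.** *Assume Condition S.*

*(a) Condition R holds for all but countably many sampling steps. It holds for every step if the functions $\psi_j-\psi_1$ are polynomials in one common continuous function of $u$. This covers all models with $m=2$, with Poisson regimes, or with Brownian regimes with drift.*

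*(b) The injectivity in Condition I holds at $u$ if $A(u)$ is not resonant, or if $\Phi(u)$ has no zero entry, or if $m=2$. In particular, it holds if $\Psi(u)$ is real, as it is for symmetric $\nu_j$.*

For a word $w$ of length $r\le n$, let $\phi_n(w)$ be the average of $\exp(i\sum_lu_lY_{k+l})$ over $k=0,\dots,n-r$. For longer words put $\phi_n(w)=0$. The construction has five steps. If one of them is undefined, all estimators are set to zero. Ties are broken in a fixed measurable way.

*Step 1: a pilot estimator.* Enumerate the words with rational letters as $w_1,w_2,\dots$, so that $w_k$ has length at most $k$. Put

$$\delta(\phi,\phi')=\sum_k2^{-k}|\phi(w_k)-\phi'(w_k)| .$$

Let $\Theta(m,K)$ be the set of $m$-state parameters with $\mu Q=0$, $|Q_{ij}|\le K$ and $|\psi_j(u)|\le K(|u|+u^2)$. Give it the topology of locally uniform convergence and fix a dense sequence in it. Let $(\hat m,\hat K)$ be the lexicographically first pair of positive integers whose sequence contains a point $\tilde\theta$ with $\delta(\phi_{\tilde\theta},\phi_n)<n^{-1/4}$, and take the first such point. A tilde marks quantities computed from $\tilde\theta$.

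*Step 2: choice of frequencies.* A *design* $c$ consists of

- rational words $\alpha_1,\dots,\alpha_{\hat m}$ and $\beta_1,\dots,\beta_{\hat m}$, with $\beta_1$ empty;
- rational numbers $u_1,\dots,u_p$ and $\gamma_1,\dots,\gamma_p$, with $\sum_l\gamma_l=0$.

Writing concatenation of words as a product, define

$$H=(\phi(\alpha_a\beta_b))_{a,b},\qquad H(u)=(\phi(\alpha_a\,u\,\beta_b))_{a,b},\qquad G=\sum_l\gamma_l\Psi(u_l),$$

$$g_c(\theta)=|\det H|\ \prod_l|\det D\exp_{A(u_l)}|\ \prod_{i<j}|G_{ii}-G_{jj}| .$$

Enumerate the designs as $c_1,c_2,\dots$ and choose one that maximizes $2^{-k}\min\{1,g_{c_k}(\tilde\theta)\}$.

*Step 3: the generator.* We use the Hankel matrices $H$ and $H(u)$ as in the spectral method of Hsu *et al.* [13]. Let $H_n$ and $H_n(u)$ be their empirical versions, and let $S$ be the matrix with columns $\Phi(\beta_b)\mathbf 1$. Put

$$M_n(u)=\tilde SH_n^{-1}H_n(u)\tilde S^{-1}.$$

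Let $\Lambda_l$ be the logarithm of $M_n(u_l)$ nearest to $\tilde A(u_l)$. Let $P_j$ be the spectral projection of $\sum_l\gamma_l\Lambda_l$ for the eigenvalue nearest to $\tilde G_{jj}$, and let $W_n$ have columns $P_j\mathbf 1$. Define

$$\hat Q_{ij}=\max\{0,\operatorname{Re}(W_n^{-1}\Lambda_1W_n)_{ij}\}\quad(i\ne j),\qquad \Phi_n(u)=W_n^{-1}M_n(u)W_n .$$

The diagonal of $\hat Q$ is chosen to make the row sums zero.

*Step 4: the exponents.* Put $r_n=1/\log n$ and $\Psi_n(0)=0$. For $k=0,1,\dots$ and $u\in(k/n,(k+1)/n]$, let $\Psi_n(u)$ minimize

$$\|e^{\hat Q+V}-\Phi_n(u)\|$$

over diagonal $V$ with $\|V-\Psi_n(k/n)\|\le r_n$. Put $\Psi_n(-u)=\overline{\Psi_n(u)}$, and denote the diagonal entries by $\psi_{nj}$.

*Step 5: the jump densities.* With $h=n^{-1/(2\beta+1)}$, put

$$\hat\lambda_j=-h\int_{1/h}^{2/h}\operatorname{Re}\psi_{nj}(u)\,du,\qquad 
\hat\nu_j(x)=\frac1{2\pi}\int_{-1/h}^{1/h}e^{-iux}\big(\psi_{nj}(u)+\hat\lambda_j\big)\,du .$$

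Steps 4 and 5 adapt to matrices the method of van Es *et al.* [8], who take the distinguished logarithm of an estimated characteristic function and apply a band-limited Fourier inversion.

All statements below hold after a relabelling of the estimated states.

**Proposition 3.1.** *Under Condition S, $\mathrm P(\hat m=m)\to1$ and $\tilde\theta\to\theta$ in probability.*

**Theorem 3.1.** *Under Conditions S and R, $\hat Q-Q=O_P(n^{-1/2})$.*

**Theorem 3.2.** *Under Conditions S, R, F and I, for every $j$,*

$$\hat\lambda_j-\lambda_j=O_P(n^{-1/2}),\qquad \|\hat\nu_j-\nu_j\|_{L^2}=O_P\big(n^{-\beta/(2\beta+1)}\big).$$

*Remark 3.1.* The last rate is the minimax rate for a directly observed density of Sobolev smoothness $\beta$ (Tsybakov [21]). Our bounds are for a fixed model, and we do not claim uniformity. Nor do we claim that Step 1 is computationally efficient. By Lemma 3.1, Conditions R and I can be omitted when $m=2$.

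## 4. Proofs

Throughout, $\|\cdot\|$ is the Euclidean operator norm and $e_j$ is the $j$th unit vector.

**Proof of Proposition 2.1.** Let the matrices have size $m$. For $k\ge0$, let $Z_k$ be the set of diagonal matrices $V$ for which there is a matrix $N$ with

$$N(Q+V)=(Q+V)N,\qquad \prod_{j=-k}^k(N-jI)=0,\qquad Q+V-2\pi iN\in\mathcal B. \tag{4.1}$$

Since $\mathcal B$ is a linear subspace, these are polynomial equations in $(V,N)$.

*Each $\Psi(u)$ belongs to some $Z_k$.* Put $A=Q+\Psi(u)$. Choose a holomorphic branch $f$ of the logarithm near each eigenvalue of $e^A$. The matrix $f(e^A)$ is a polynomial in $e^A$, so it lies in $\mathcal B$. The function $(z-f(e^z))/(2\pi i)$ is a constant integer near each eigenvalue of $A$. Therefore

$$N=\frac{A-f(e^A)}{2\pi i}$$

is an integer combination of the spectral projections of $A$, and (4.1) holds for large $k$.

*The distance to $\mathcal B$ is bounded on $Z_k$.* Let $V=\operatorname{diag}(v_1,\dots,v_m)$ and $N$ satisfy (4.1). Put

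$$A=Q+V,\qquad L=A-2\pi iN,\qquad \rho=\|Q\|+2\pi k+1 .$$

Let $\Omega_1,\dots,\Omega_s$ be the connected components of the union of the open discs of radius $\rho$ about $v_1,\dots,v_m$. By the Neumann series, every eigenvalue of $A$ is within $\|Q\|$ of some $v_j$. For the same reason,

$$\|(zI-A)^{-1}\|\le(\rho-\|Q\|)^{-1}\le1\qquad\text{for }z\in\partial\Omega_a .$$

Let $\Pi_a$ be the spectral projection of $A$ for its eigenvalues in $\Omega_a$.

The matrix $N$ is diagonalizable and commutes with $A$. Hence $\mathbb C^m$ is a direct sum of invariant subspaces on each of which $A$ has a single eigenvalue $\zeta$ and $N$ acts as an integer $j$ with $|j|\le k$. On such a subspace $L$ has the single eigenvalue $\zeta-2\pi ij$. By the choice of $\rho$, both $\zeta$ and $\zeta-2\pi ij$ lie in one of our discs. It follows that $\Pi_a$ is also the spectral projection of $L$ for $\Omega_a$. So $\Pi_a$ is a polynomial in $L$, and $\Pi_a\in\mathcal B$.

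Pick $c_a\in\Omega_a$. Each $\Omega_a$ has diameter at most $2m\rho$, and the boundaries have total length at most $2\pi m\rho$. Therefore

$$\Big\|A-\sum_ac_a\Pi_a\Big\|=\Big\|\sum_a\frac1{2\pi i}\int_{\partial\Omega_a}(z-c_a)(zI-A)^{-1}dz\Big\|\le2m^2\rho^2 .$$

We conclude that $\operatorname{dist}(V,\mathcal B)\le\|Q\|+2m^2\rho^2$ for all $V\in Z_k$.

*Each $\Psi(u)$ belongs to $\mathcal B$.* Let $\ell$ be a linear functional on matrices that vanishes on $\mathcal B$. The set $\ell(Z_k)\subset\mathbb C$ is the image of the algebraic set (4.1) under a polynomial map. By Chevalley's theorem (Harris [12], Theorem 3.16), such an image is constructible. A constructible subset of $\mathbb C$ is finite or has a finite complement. We have just shown that $\ell(Z_k)$ is bounded, so it is finite.

Consequently the continuous function $u\mapsto\ell(\Psi(u))$ has a countable range. It is therefore constant, and it vanishes at $u=0$. As $\ell$ was arbitrary, $\Psi(u)\in\mathcal B$.

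*Conjugation by $e^{tQ}$ preserves $\mathcal B$.* The matrix $\Phi(u)=e^{Q+\Psi(u)}$ commutes with $Q+\Psi(u)$. Hence

$$[Q,\Phi(u)]=-[\Psi(u),\Phi(u)]\in\mathcal B .$$

The map $B\mapsto[Q,B]$ is a derivation that sends the generators of $\mathcal B$ into $\mathcal B$, so it preserves $\mathcal B$. So does its exponential $B\mapsto e^{tQ}Be^{-tQ}$. □

**Proof of Theorem 2.1.** Form the block diagonal matrices $\bar Q=Q\oplus Q'$ and $\bar\Psi=\Psi\oplus\Psi'$. Let $\mathcal B$ be the algebra generated by $\bar\Phi(u)=e^{\bar Q+\bar\Psi(u)}$, and put

$$\ell(B)=(\mu,-\mu')B\mathbf 1 .$$

We first show that $\ell$ vanishes on $\mathcal B$, by a dimension count of the kind used by Blackwell and Koopmans [2]. Let $\mathcal V_r$ be the span of the vectors $\bar\Phi(w)\mathbf 1$ over words of length at most $r$. These spaces increase, and they are constant from the first $r$ with $\mathcal V_r=\mathcal V_{r+1}$. Since $\dim\mathcal V_0=1$, we get $\mathcal V_{m+m'-1}=\mathcal B\mathbf 1$. By (1.1) and the hypothesis, $(\mu,-\mu')$ annihilates this space.

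For an exponent $a$ occurring in either model, let $P_a$ be the diagonal matrix that indicates the states with exponent $a$. For every other exponent $b$ that occurs, choose $u_b$ with $a(u_b)\ne b(u_b)$. Then

$$P_a=\prod_{b\ne a}\frac{\bar\Psi(u_b)-b(u_b)I}{a(u_b)-b(u_b)} .$$

Proposition 2.1 now gives $e^{t\bar Q}P_ae^{-t\bar Q}\in\mathcal B$ for all $t$. Let $0\le t_1<\dots<t_r$. Using $e^{-t_r\bar Q}\mathbf 1=\mathbf 1$, we obtain

$$\begin{aligned}
0&=\ell\Big(\prod_{l=1}^re^{t_l\bar Q}P_{a_l}e^{-t_l\bar Q}\Big)\\
&=(\mu,-\mu')\,e^{t_1\bar Q}P_{a_1}e^{(t_2-t_1)\bar Q}P_{a_2}\cdots e^{(t_r-t_{r-1})\bar Q}P_{a_r}\mathbf 1\\
&=\mathrm P(\psi_{J_{t_l}}=a_l\text{ for all }l)-\mathrm P(\psi'_{J'_{t_l}}=a_l\text{ for all }l).
\end{aligned}$$

This is the first assertion. Given $J$, the increments of $X$ are independent, and $X_t-X_s$ has characteristic function $\exp\int_s^t\psi_{J_v}(u)\,dv$. So the law of $X$ is determined by that of $\psi_J$. □

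**Proof of Corollary 2.1.** By Theorem 2.1, the same exponents occur in the two models. Label the states by their exponents. Then $J$ and $J'$ have the same law, so $\mu=\mu'$. Since $\mathrm P(J_1=i)>0$ for all $i$, the transition probabilities $\mathrm P(J_{1+t}=j\mid J_1=i)$ agree for all $t$, and $Q=Q'$. □

**Proof of Theorem 2.2.** (i) Define $\bar Q$, $\mathcal B$ and $\ell$ as above, now with $\bar\Psi(u)=(e^{iu}-1)\bar D$ and $\bar D=D_1\oplus D_1'$. Again $\ell$ vanishes on $\mathcal B$. Proposition 2.1, applied in a basis that diagonalizes $\bar D$, shows that

$$\bar D(t):=e^{t\bar Q}\bar De^{-t\bar Q}\in\mathcal B .$$

Let $0=s_0<\dots<s_p$, and let $z(t)=z_l$ on $(s_{l-1},s_l]$, where $|z_l|=1$. The two generating functions $\mathrm E\prod_lz_l^{X_{s_l}-X_{s_{l-1}}}$ differ by

$$\ell\Big(\prod_{l=1}^pe^{(s_l-s_{l-1})(\bar Q+(z_l-1)\bar D)}\Big).$$

By the Dyson series and $e^{s_p\bar Q}\mathbf 1=\mathbf 1$, this equals

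$$\sum_{r\ge0}\int_{0<t_1<\dots<t_r<s_p}\ \prod_{j=1}^r(z(t_j)-1)\ \ell\big(\bar D(t_1)\cdots\bar D(t_r)\big)\,dt_1\cdots dt_r=0 .$$

(ii) Let $\varepsilon>0$ and $y=\varepsilon(z-1)$. Define the column vectors

$$a=(1,0,-\tfrac14,0)^\top,\qquad r_\pm=(y,\,1\pm\sqrt{17}\,y,\,4y,\,0)^\top,\qquad q_\pm=(1\pm\sqrt{17}\,y,\,-y,\,0,\,0)^\top .$$

They satisfy

$$a^\top r_\pm=0,\qquad q_+^\top r_+=q_-^\top r_-=0,\qquad r_-^\top r_+=1 .$$

Consider the matrices

$$B(z)=aq_+^\top+q_-a^\top+\frac{z-3}2\,aa^\top,\qquad N(z)=r_+e_4^\top-e_4r_-^\top ,$$

both of which are affine in $z$. The relations above give

$$BN=NB=0,\qquad N^2=-r_+r_-^\top-e_4e_4^\top,\qquad N^3=-N .$$

In particular,

$$e^{sN}=I+(\sin s)N+(1-\cos s)N^2. \tag{4.2}$$

At $z=1$ we have $B(1)=\operatorname{diag}(1,0,-\frac1{16},0)$ and $N(1)=e_2e_4^\top-e_4e_2^\top$.

Write $B(z)=B_0+zB_1$. For $\varepsilon=0$ we have $B_1=aa^\top/2$ and $B_0=B(1)-aa^\top/2$. In each of these two matrices the $(1,1)$ entry is $1/2$, and the absolute values of the other entries sum to at most $11/32$. Let $O$ be an orthogonal matrix with entries $\pm\frac12$ and first column $\frac12\mathbf 1$. Then $OB_0O^\top$ and $OB_1O^\top$ have strictly positive entries. Fix $\varepsilon>0$ so small that this remains true.

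For $k=1,\dots,K$, define $D_0^{(k)}$ and $D_1^{(k)}$ by

$$D_0^{(k)}+zD_1^{(k)}=O\big[\kappa(B(z)-I)+2\pi kN(z)\big]O^\top .$$

Fix $\kappa$ so large that, for all these $k$, the entries of $D_1^{(k)}$ and the off-diagonal entries of $D_0^{(k)}$ are positive. At $z=1$ the matrix in brackets has zero first row and first column. Hence $D_0^{(k)}+D_1^{(k)}$ has zero row and column sums. We have thus defined $K$ irreducible Markovian arrival processes, each stationary under the uniform initial law.

The matrices $B$ and $N$ commute, and $e^{2\pi kN}=I$ by (4.2). So $\exp(D_0^{(k)}+zD_1^{(k)})$ does not depend on $k$. By (1.1), the counts have the same law for all $k$.

On the other hand, $BN=0$ gives $e^{\kappa tB}e^{sN}=e^{\kappa tB}+e^{sN}-I$. Using (4.2) once more, we find for the $k$th process

$$\mathrm E[z^{X_t}]=e^{-\kappa t}\Big\{\big(e^{\kappa tB(z)}\big)_{11}-\varepsilon^2(z-1)^2(1-\cos2\pi kt)\Big\}.$$

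These functions of $(t,z)$ are different for different $k$. □

**Proof of Lemma 3.1.** (a) Choose finitely many frequencies on which each $\psi_i-\psi_j$, $i\neq j$, is non-constant. For each such $u$, the matrix $\Delta A(u)$ is resonant for only countably many $\Delta$. This proves the first assertion.

Now let $\psi_j-\psi_1=p_j(z(u))$ with polynomials $p_j$. Each $p_i-p_j$, $i\ne j$, is non-constant. Put $A_z=Q+\operatorname{diag}(p_j(z))$, so that $A(u)-A_{z(u)}$ is scalar. For an integer $k\ne0$, the determinant of the map

$$\Gamma\mapsto[A_z,\Gamma]-2\pi ik\Gamma$$

is a polynomial in $z$. It is non-zero for large $|z|$, because by Gershgorin's theorem all gaps between the eigenvalues of $A_z$ tend to infinity. Thus $A_z$ is resonant for only countably many $z$. The continuous non-constant function $\psi_i-\psi_j$ takes uncountably many values, and only countably many of them are taken at resonant frequencies. Condition R follows.

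(b) The non-resonant case is clear. Let $A=A(u)$, and suppose that $\Gamma$ is diagonal and

$$\int_0^1e^{tA}\Gamma e^{-tA}dt=0. \tag{4.3}$$

Taking the commutator with $A$ gives $e^A\Gamma e^{-A}=\Gamma$. If $e^A$ has no zero entry, then $\Gamma$ is scalar, and (4.3) forces $\Gamma=0$. This applies when $\Psi(u)$ is real, since irreducibility then makes $e^A$ strictly positive.

Finally let $m=2$. From (4.3) we get $\operatorname{tr}\Gamma=\operatorname{tr}(\Gamma A)=0$. If $\Gamma\ne0$, this implies $A_{11}=A_{22}$. The eigenvalues of $A$ then differ by the real number $2\sqrt{Q_{12}Q_{21}}$. So $A$ is not resonant, which contradicts (4.3). □

**Proof of Proposition 3.1.** We start with a variance bound. Let $\xi_k=f(Y_{k+1},\dots,Y_{k+r})$ be square integrable. For $s\ge r$, the Markov property gives

$$\operatorname{Cov}[\xi_0,\xi_s]=\sum_{i,j}\mathrm E[\xi_01_{\{J_r=i\}}]\,\big((e^{(s-r)Q})_{ij}-\mu_j\big)\,\mathrm E[\bar\xi_0\mid J_0=j].$$

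This is at most $Ce^{-c(s-r)}\mathrm E|\xi_0|^2$ in absolute value, where $c,C>0$ depend only on $Q$. Hence

$$\operatorname{Var}\Big[\frac1N\sum_{k=0}^{N-1}\xi_k\Big]\le\frac{C(r+1)}N\,\mathrm E|\xi_0|^2. \tag{4.4}$$

Apply (4.4) to the words $w_k$ with $k\le n/2$, and bound the remaining terms of $\delta$ trivially. This yields $\mathrm E[\delta(\phi_\theta,\phi_n)]=O(n^{-1/2})$.

Next we show that the algebra $\mathcal B$ generated by the $\Phi(u)$ is the full matrix algebra. The exponents are distinct, so the proof of Theorem 2.1 shows that $\mathcal B$ contains each $E_j=e_je_j^\top$ and each commutator $[Q,E_j]$. For $i\ne j$ it therefore contains

$$E_i[Q,E_j]E_j=Q_{ij}e_ie_j^\top .$$

Irreducibility gives all matrix units. By continuity, rational frequencies already generate $\mathcal B$. Hence there are rational words $\alpha_a$ and $\beta_b$, with $\beta_1$ empty, for which the rows $\mu\Phi(\alpha_a)$ and the columns $\Phi(\beta_b)\mathbf 1$ are bases. The corresponding $m\times m$ matrix $H$ is invertible.

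For a model with fewer than $m$ states, the same matrix is singular by (1.1). All such models are therefore at a $\delta$-distance from $\phi_\theta$ that is bounded away from zero. The finite variances give $\theta\in\Theta(m,K_0)$ for some $K_0$. It follows that, with probability tending to one,

$$\hat m=m,\qquad\tilde\theta\in\Theta(m,K_0),\qquad\delta(\phi_{\tilde\theta},\phi_\theta)<2n^{-1/4}.$$

The set $\Theta(m,K_0)$ is compact. Indeed, the bound on $\psi_j$ makes the laws of $L^j_1$ tight. A weak limit of infinitely divisible laws is infinitely divisible, and the exponents then converge locally uniformly (Sato [18], Lemmas 7.7 and 7.8).

The function $\theta'\mapsto\delta(\phi_{\theta'},\phi_\theta)$ is continuous on this compact set. At any of its zeros, Theorem 2.1 shows that $\psi'_{J'}$ takes $m$ distinct values with positive probability. By Corollary 2.1, $\theta'$ is then a permutation of $\theta$. The result follows. □

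**Proof of Theorem 3.1.** We work on the event $\hat m=m$ and label the states so that $\tilde\theta\to\theta$ in probability.

There is a design with $g_c(\theta)>0$. Suitable words were found in the previous proof. The non-resonant frequencies form an open set, so Condition R provides finitely many rational ones on which each $\psi_i-\psi_j$ is non-constant. It remains to choose a rational vector $\gamma$ outside finitely many proper subspaces of $\{\sum_l\gamma_l=0\}$.

Each $g_c$ is continuous. Hence, with probability tending to one, the maximum in Step 2 exceeds a fixed positive constant. On this event the chosen index is bounded. With probability tending to one, the chosen design therefore belongs to a fixed finite set of designs with $g_c(\theta)>0$. So we may treat the design as fixed.

By (1.1), $H^{-1}H(u)=S^{-1}\Phi(u)S$. Put $W=\tilde SS^{-1}$. Then $W\to I$ in probability. Also $W\mathbf 1=\mathbf 1$, because $S$ and $\tilde S$ both have first column $\mathbf 1$. By (4.4),

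$$M_n(u_l)=W\Phi(u_l)W^{-1}+O_P(n^{-1/2}).$$

The exponential map is a diffeomorphism near the non-resonant matrix $A(u_l)$. Both $WA(u_l)W^{-1}$ and $\tilde A(u_l)$ converge to this matrix. With probability tending to one, the nearest logarithm is therefore given by the local inverse, and

$$\Lambda_l=WA(u_l)W^{-1}+O_P(n^{-1/2}). \tag{4.5}$$

Since $\sum_l\gamma_l=0$, it follows that

$$\sum_l\gamma_l\Lambda_l=WGW^{-1}+O_P(n^{-1/2}).$$

The diagonal matrix $G$ has simple eigenvalues, and spectral projections are smooth near such a matrix. Thus

$$P_j=We_je_j^\top W^{-1}+O_P(n^{-1/2}).$$

Multiplying by $\mathbf 1$ and using $W^{-1}\mathbf 1=\mathbf 1$, we obtain

$$W_n=W+O_P(n^{-1/2}). \tag{4.6}$$

By (4.5) and (4.6), $W_n^{-1}\Lambda_1W_n=A(u_1)+O_P(n^{-1/2})$. The off-diagonal entries of $A(u_1)$ are those of $Q$, which proves the theorem. □

**Proof of Theorem 3.2.** As before, we may fix the design. Put

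$$\eta_n(u)=\|\hat Q-Q\|+\|\Phi_n(u)-\Phi(u)\| .$$

By (4.6) we have $W_n^{-1}\tilde S=S+O_P(n^{-1/2})$. Moreover, $H(u)$ is bounded and $\Phi(u)=SH^{-1}H(u)S^{-1}$. Hence, uniformly in $u$,

$$\eta_n(u)\le O_P(1)\big(n^{-1/2}+\|H_n(u)-H(u)\|\big).$$

Let $T(u)$ be an entry of $H_n(u)-H(u)$. The increments have finite variance, so (4.4) gives $\mathrm E|T(u)|^2+\mathrm E|T'(u)|^2\le C/n$ for all $u$. In addition,

$$\sup_{0\le u\le2/h}|T(u)|^2\le|T(0)|^2+\int_0^{2/h}\big(|T|^2+|T'|^2\big)\,du .$$

Consequently,

$$\int_0^{2/h}\eta_n^2\,du=O_P\Big(\frac1{nh}\Big),\qquad\sup_{0\le u\le 2/h}\eta_n(u)=O_P\big((nh)^{-1/2}\big)=o_P(r_n). \tag{4.7}$$

Under Condition F, $\psi_j=F_j-\lambda_j$. By the Riemann–Lebesgue lemma, the set

$$\mathcal K=\{\Psi(u):u\in\mathbb R\}\cup\{-\operatorname{diag}(\lambda_1,\dots,\lambda_m)\}$$

is compact. For every $V_0\in\mathcal K$, the map $D\exp_{Q+V_0}$ is injective on diagonal matrices. At $V_0=\Psi(u)$ this is Condition I. The remaining point is real, so the proof of Lemma 3.1(b) applies to it. By compactness and Taylor's formula, there are $c,r_*>0$ such that

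$$\|e^{Q+V}-e^{Q+V_0}\|\ge c\|V-V_0\| \tag{4.8}$$

for all $V_0\in\mathcal K$ and all diagonal $V$ with $\|V-V_0\|\le r_*$.

We now show by induction that Step 4 follows the correct branch. Suppose that

$$\|\Psi_n(k/n)-\Psi(k/n)\|\le r_n/2 ,$$

which holds for $k=0$. Let $u\in(k/n,(k+1)/n]$ with $u\le2/h$. The function $\Psi$ is Lipschitz, because the $\nu_j$ have finite first moments. So for large $n$ the matrix $\Psi(u)$ is a candidate in the minimization, and $\|\Psi_n(u)-\Psi(u)\|\le2r_n\le r_*$.

On the event $\|\hat Q-Q\|\le1$, inequality (4.8) and the minimality of $\Psi_n(u)$ give, with deterministic constants,

$$\begin{aligned}
c\|\Psi_n(u)-\Psi(u)\|&\le\|e^{\hat Q+\Psi_n(u)}-\Phi_n(u)\|+C\eta_n(u)\\
&\le\|e^{\hat Q+\Psi(u)}-\Phi_n(u)\|+C\eta_n(u)\le C'\eta_n(u).
\end{aligned}$$

By (4.7), the event $\sup_{[0,2/h]}\eta_n\le cr_n/(2C')$ has probability tending to one. On this event the induction continues through the whole interval $[0,2/h]$. Therefore

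$$\int_0^{2/h}|\psi_{nj}-\psi_j|^2du=O_P\Big(\frac1{nh}\Big).$$

By the Cauchy–Schwarz inequality and Condition F,

$$|\hat\lambda_j-\lambda_j|^2\le2h\int_{1/h}^{2/h}|\psi_{nj}-\psi_j|^2du+2h\int_{1/h}^\infty|F_j|^2du=O_P\big(n^{-1}+h^{2\beta+1}\big).$$

Finally, Parseval's identity gives

$$2\pi\|\hat\nu_j-\nu_j\|_{L^2}^2\le4\int_0^{1/h}|\psi_{nj}-\psi_j|^2du+\frac4h|\hat\lambda_j-\lambda_j|^2+\int_{|u|>1/h}|F_j|^2du=O_P\Big(\frac1{nh}+h^{2\beta}\Big).$$

Substituting $h=n^{-1/(2\beta+1)}$ yields both assertions. □
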